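\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{asp}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_+}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Feller Properties of Switching Diffusion Systems with Past-Dependent Switching:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

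\begin{abstract}
We determine when a switching diffusion with countably many regimes depends continuously in law on its initial data. The drift, the diffusion coefficient and the switching rates are Borel functions of the past segment, and we assume only that the system is well posed and does not explode. The law of the trajectory is continuous in the initial data if and only if this is so in each fixed regime and the entries of one explicit stochastic matrix are continuous. Under the rate bounds of Nguyen and Yin, and more generally, the same condition is necessary and sufficient for the Feller property. For unrestricted rates, we show that no regime-by-regime criterion for the Feller property can exist. It follows from our criterion that continuous data give a Feller process, with no Lipschitz condition and no bound on the rates. For drift and diffusion without memory, we also characterize the strong Feller property after one delay period.

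\bigskip
\noindent{\bf Keywords.} Switching diffusion, past-dependent switching, unbounded rates, additive functional, Feller property, strong Feller property.

\bigskip
\noindent{\bf Mathematics Subject Classification.} 60J60, 60J35, 60J55, 34K50.
\end{abstract}

\section{Introduction}\label{sec:int}
A switching diffusion couples a continuous state $X(t)$ with a discrete regime $\alpha(t)$. In population dynamics, queueing and finance, the regime may have infinitely many values and may react to the recent history $X_t$ of the continuous state. The Markov process is then $(X_t,\alpha(t))$, and the study of its long-run behavior usually starts from the Feller property.

Nguyen and Yin \cite{NY} introduced these systems and proved that they are Feller \cite[Theorem 4.8]{NY} when the coefficients are Lipschitz functions of the current state, the rates are continuous, and the total jump rate is bounded uniformly over the regimes, either globally or on bounded sets of segments. Xi, Zhai and Zhu \cite[Theorem 3.2]{XZZ} gave a coupling proof for locally Lipschitz coefficients and uniformly bounded rates with a common modulus of continuity. Functional Hamiltonian systems with singular coefficients are treated in \cite{XZZh}.

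More is known when there is no memory. Sufficient conditions for the Feller or strong Feller property with countably many regimes are given in \cite{KZ,Shao,XYZ,XZ,Zhang}. On locally compact spaces, continuity in the initial point is also part of the general theory of well-posed martingale problems with continuous data \cite{GH}. The exact criteria that we know of concern other situations, namely the Feller--Dynkin property under state-independent switching \cite{Criens} and ordinary differential equations with semi-Markov switching \cite{HS}.

The theorems of \cite{NY,XZZ} leave out some basic models. Birth and death rates that grow with the population are not bounded over the regimes, and a threshold rule is not continuous. Rather than look for another sufficient condition, we ask for the exact one. Let $Y$ be the diffusion in the fixed regime $i$, with initial segment $\phi$ and lifetime $\zeta$. Let $q_{ij}$ be the switching rates and $q_i=\sum_{j\ne i}q_{ij}$. Put
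\begin{equation}\label{e:p}
p_{ij}(\phi)=\E\int_0^\zeta \nu_{ij}(Y_t)\exp\Big(-t-\int_0^tq_i(Y_s)ds\Big)dt,
\qquad \nu_{ij}=\begin{cases}q_{ij},&j\ne i,\\ 1,&j=i.\end{cases}
\end{equation}
Our main result, Theorem \ref{thm:main}, states that the law of $(X,\alpha)$ is continuous in the initial data if and only if the law of $Y$ is continuous in $\phi$ in each regime and all the functions $p_{ij}$ are continuous. The coefficients may depend on the past, the rates may be unbounded and discontinuous, and individual regimes may be explosive. Under a condition weaker than either rate bound of \cite{NY}, the same criterion characterizes the Feller property. Example \ref{exm:sharp} shows that some such condition is unavoidable.

The proof cuts the trajectory into pieces and uses no estimate that is uniform over the regimes. Its main step recovers the integrated rates from the functions $p_{ij}$. This step adapts the $L^2$ method behind Dynkin's theorem that W-functionals converge when their expectations converge uniformly \cite[Chapter 6]{Dynkin}; see Kartashov and Kulik \cite{KK} for a version with varying processes. Here the state space is not locally compact and the functionals may have infinite mean, so we need a localization that preserves continuity.

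Section \ref{sec:for} describes the model and two motivating examples. Section \ref{sec:fel} proves the characterization. Section \ref{sec:str} treats the strong Feller property, and Section \ref{sec:rem} comments on the scope of the results. Two technical lemmas are proved in the Appendix.

\section{Formulation}\label{sec:for}
Fix $r>0$. Let $\C=C([-r,0],\R^n)$ with the supremum norm $\|\cdot\|$, let $\N=\{1,2,\dots\}$, and write $y_t=y(t+\cdot)\in\C$. We are given Borel functions $b:\C\times\N\to\R^n$, $\sigma:\C\times\N\to\R^{n\times d}$ and $q_{ij}:\C\to[0,\infty)$, $j\ne i$, with $q_i=\sum_{j\ne i}q_{ij}<\infty$. The system is
\begin{equation}\label{e:sys}
\begin{cases}
dX(t)=b(X_t,\alpha(t))dt+\sigma(X_t,\alpha(t))dW(t),\\
\alpha \text{ jumps from $i$ to $j$ at rate } q_{ij}(X_t),
\end{cases}
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. The equation of regime $i$ is
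\begin{equation}\label{e:frozen}
dY(t)=b(Y_t,i)dt+\sigma(Y_t,i)dW(t),\qquad Y_0=\phi.
\end{equation}

Since \eqref{e:frozen} may explode, we use the continuous-path analogue of the space in \cite{GH}. Let $\W$ consist of the continuous paths $y:[-r,\zeta)\to\R^n$, $\zeta=\zeta(y)\in(0,\infty]$, that are unbounded if $\zeta<\infty$. Convergence $y^k\to y$ means that for each $T<\zeta(y)$ we have $\zeta(y^k)>T$ eventually and $y^k\to y$ uniformly on $[-r,T]$. Set
\begin{equation}\label{e:hat}
\hat y(t)=\frac{(y(t),1)}{1+\max_{-r\le s\le t}|y(s)|^2}\quad(t<\zeta),\qquad \hat y(t)=0\quad(t\ge\zeta).
\end{equation}
The map $y\mapsto\hat y$ is a homeomorphism onto a relatively closed subset of the open set $\{z\in C([-r,\infty),\R^{n+1}):z_{n+1}(0)>0\}$. Hence $\W$ is a Polish space.

Let $\Q_{\phi,i}$ be the law of the solution of \eqref{e:frozen} on $\W$, with expectation $\E^0_{\phi,i}$. The solution of \eqref{e:sys} is obtained by the usual piecing-out construction \cite{INW}. Draw $Y$ from $\Q_{\phi,i}$, and choose the first switch according to
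\begin{equation}\label{e:jump}
\PP\{\tau_1\in dt,\ \alpha(\tau_1)=j\mid Y\}=q_{ij}(Y_t)\exp\Big(-\int_0^tq_i(Y_s)ds\Big)dt,\qquad t<\zeta,\ j\ne i,
\end{equation}
with $\tau_1=\infty$ otherwise. Let $X=Y$ up to $\tau_1$ and restart from $(X_{\tau_1},\alpha(\tau_1))$. This produces switching times $\tau_1,\tau_2,\dots$. In the setting of \cite{NY}, it gives the law of the strong solution driven by a Poisson random measure; see \cite[Theorem 4.1 and Lemma 4.2]{NY}.

The following well-posedness assumption is in force throughout the paper.

\begin{asp}\label{asp:wp} For all $(\phi,i)\in\C\times\N$ the following hold.
\begin{enumerate}[(i)]
\item Equation \eqref{e:frozen} has a weak solution up to explosion, unique in law. The family $(\Q_{\phi,i})_{\phi\in\C}$ is Borel and makes $Y_t$ a strong Markov process.
\item $\Q_{\phi,i}$-a.s., $\int_0^tq_i(Y_s)ds<\infty$ for all $t<\zeta$.
\item The system does not explode: almost surely, $X$ is defined on $[-r,\infty)$ and $\tau_l\to\infty$.
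\end{enumerate}
\end{asp}

Part (i) holds, for instance, for coefficients that are Lipschitz on bounded sets. Part (ii) holds if each $q_i$ is bounded on compact sets.

Write $\PP_{\phi,i}$ and $\E_{\phi,i}$ for the law and expectation of the resulting Markov process, and $P_tf(\phi,i)=\E_{\phi,i}f(X_t,\alpha(t))$. The system is \emph{Feller} if every $P_t$ maps $C_b(\C\times\N)$ into itself. We call it \emph{path-Feller} if the law of $(X,\alpha)$ on $C([-r,\infty),\R^n)\times D([0,\infty),\N)$ is weakly continuous in $(\phi,i)$, where $D$ carries the Skorokhod topology. Likewise, \emph{regime $i$ is path-Feller} if $\phi\mapsto\Q_{\phi,i}$ is weakly continuous.

With $\nu_{ij}$ as in \eqref{e:p}, define the integrated rates
$$A_{ij}(t)=\int_0^t\nu_{ij}(Y_s)ds,\qquad \bar A_i(t)=\sum_jA_{ij}(t)=t+\int_0^tq_i(Y_s)ds,\qquad t<\zeta.$$
By Assumption \ref{asp:wp}(iii), a switch precedes any explosion of $Y$. Thus \eqref{e:jump} gives $\bar A_i(\zeta-)=\infty$ a.s., and $\bar A_i$ is a homeomorphism of $[0,\zeta)$ onto $[0,\infty)$. Consequently
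$$p_{ij}(\phi)=\E^0_{\phi,i}\int_0^\zeta e^{-\bar A_i(t)}dA_{ij}(t),\qquad \sum_jp_{ij}(\phi)=1,\qquad p_{ii}(\phi)>0.$$

\begin{exm}\label{exm:pop}
Consider the two-species model of \cite[Example 2.2]{NY}, with rates that scale with the population. The log-density of the small species satisfies
$$dX(t)=\big[a(\alpha(t))-c(\alpha(t))e^{X(t)}\big]dt+\sigma(\alpha(t))dW(t),\qquad c(i)>0.$$
The number $\alpha(t)$ of large individuals has rates $q_{i,i+1}(\phi)=i\beta(\phi)$ and $q_{i,i-1}(\phi)=(i-1)(\delta(\phi)+i)$. Here $\beta,\delta\ge0$ are continuous and $\beta$ is bounded. No regime is explosive, and the births are dominated by a Yule process, so Assumption \ref{asp:wp} holds. However, $\sup_iq_i(\phi)=\infty$ for every $\phi$.
\end{exm}

\begin{exm}\label{exm:thr}
Let $dX(t)=b(\alpha(t))dt+\sigma(\alpha(t))dW(t)$ be a scalar log-price, with $\sigma(i)\ne0$. Let the only nonzero rates be $q_{21}=1$ and
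$$q_{12}(\phi)=g\Big(\int_{[-r,0]}\phi\,d\mu\Big),$$
where $g\ge0$ is bounded and Borel and $\mu$ is a probability measure. If $g$ is the indicator of a half-line, the market reacts when a moving average or a delayed quotation exceeds a threshold. We shall find exactly which pairs $(g,\mu)$ give a Feller process.
\end{exm}

\section{Feller Property}\label{sec:fel}
We first reduce the problem to a single piece of the trajectory. To make this piece finite, we add fictitious switches at rate one, as in the uniformization of Markov chains. Let $\xi$ be an independent exponential variable of mean one and $\theta=\tau_1\wedge\xi$. The \emph{first leg} is
$$L=\big(X(\cdot\wedge\theta),\theta,\alpha(\theta)\big)\in\LL:=C([-r,\infty),\R^n)\times[0,\infty)\times\N.$$
By \eqref{e:jump}, its law $\Lambda_{\phi,i}$ is given by
\begin{equation}\label{e:leg}
\Lambda_{\phi,i}(F)=\E^0_{\phi,i}\sum_j\int_0^\zeta F\big(Y(\cdot\wedge t),t,j\big)e^{-\bar A_i(t)}dA_{ij}(t).
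\end{equation}
In particular, $p_{ij}(\phi)=\PP_{\phi,i}\{\alpha(\theta)=j\}$.

Given $i$ and $\phi^k\to\phi$, a \emph{convergent coupling} is a family $Y^k,Y$ on one probability space, with laws $\Q_{\phi^k,i},\Q_{\phi,i}$, such that $Y^k\to Y$ in probability in $\W$. If regime $i$ is path-Feller, Skorokhod's representation theorem provides one. A superscript $k$ marks functionals of $Y^k$. We shall study the property
\begin{equation}\label{e:conv}
A^k_{ij}(t)\to A_{ij}(t)\ \text{ and }\ \bar A^k_i(t)\to\bar A_i(t)\ \text{ in probability on }\{t<\zeta\},\ \text{ for all }t,j.
\end{equation}
These functions are continuous and nondecreasing in $t$. By a diagonal argument, \eqref{e:conv} is therefore equivalent to the following: every subsequence has a further subsequence along which, almost surely, $Y^k\to Y$ and all the integrated rates converge uniformly on compact subsets of $[0,\zeta)$.

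The next lemma is the main step. Its proof is in the Appendix.

\begin{lm}\label{lm:key}
Suppose that regime $i$ is path-Feller and that $p_{ij}$ is continuous for every $j$. Then every convergent coupling satisfies \eqref{e:conv}.
\end{lm}

\begin{lm}\label{lm:leg}
If $\phi^k\to\phi$ and some convergent coupling satisfies \eqref{e:conv}, then $\Lambda_{\phi^k,i}\to\Lambda_{\phi,i}$ weakly.
\end{lm}

\begin{proof}
We may work along a subsequence with almost sure convergence as above. Let $F:\LL\to[0,1]$ be continuous. For $T<\zeta$, the measures $dA^k_{ij}$ converge weakly to $dA_{ij}$ on $[0,T]$, and the integrands in \eqref{e:leg} converge uniformly there. So the integrals over $[0,T]$ converge. All terms are nonnegative, and letting $T\uparrow\zeta$ and using Fatou's lemma gives $\liminf_k\Lambda_{\phi^k,i}(F)\ge\Lambda_{\phi,i}(F)$. The same holds for $1-F$. Since all the measures have mass one, the claim follows.
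\end{proof}

We shall use the following standard fact. If $K$ is a weakly continuous probability kernel between Polish spaces and $F$ is bounded and continuous, then $s\mapsto\int F(s,s')K(s,ds')$ is continuous. By induction, the finite-dimensional distributions of a Markov chain with such a kernel are weakly continuous in the starting point. The same is then true of its law on the product space.

\begin{prop}\label{prop:glue}
Suppose that $\phi\mapsto\Lambda_{\phi,i}$ is weakly continuous for every $i$. Then the system is path-Feller, every regime is path-Feller, and every $p_{ij}$ is continuous.
\end{prop}

\begin{proof}
The set of legs with last coordinate $j$ is open and closed, so $p_{ij}$ is continuous.

Cut $(X,\alpha)$ at its switching times and at the points of an independent Poisson process of rate one. Let $0<S_1<S_2<\cdots$ be the cutting times. Let $L_l=(y^{(l)},S_l-S_{l-1},j_l)$, with $S_0=0$, be the successive legs, each including its initial segment. They form a Markov chain: after the leg $(y,t,j)$, the next leg has law $\Lambda_{y_t,j}$. This kernel is weakly continuous. Thus, if $\phi^k\to\phi$, we can realize the chains so that almost surely $L^k_l\to L_l$ for every $l$. Then $S^k_l\to S_l$, and $j^k_l=j_l$ for large $k$. Moreover,
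$$X(t)=y^{(1)}(t)+\sum_{l=2}^m\big[y^{(l)}((t-S_{l-1})^+)-y^{(l)}(0)\big],\qquad -r\le t\le S_m.$$
Hence $X^k\to X$ uniformly on $[-r,T]$ for every $T<\lim_mS_m$. This limit is infinite by Assumption \ref{asp:wp}(iii). Therefore $X^k\to X$ locally uniformly and $\alpha^k\to\alpha$ in the Skorokhod topology, so the system is path-Feller.

Now fix $i$ and modify the chain: after $(y,t,j)$, draw the next leg from $\Lambda_{y_t,i}$. This kernel is also weakly continuous. The modified chain can be realized as follows. Take $Y$ with law $\Q_{\phi,i}$ and cut it at the times $S_l=\bar A_i^{-1}(\Gamma_l)$, where $\Gamma_l$ are the points of an independent Poisson process of rate one. Give the $l$th cut the mark $j$ with probability $\nu_{ij}(Y_{S_l})/(1+q_i(Y_{S_l}))$. By \eqref{e:leg} and the strong Markov property, the pieces form the modified chain. Since $S_l\uparrow\zeta$, their concatenation is all of $Y$. The preceding argument now gives a realization in which, for every $T<\zeta$, we have $\zeta^k>T$ eventually and $Y^k\to Y$ uniformly on $[-r,T]$. This is convergence in $\W$.
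\end{proof}

The semigroup observes the process only at fixed times, so it can miss two switches that occur in quick succession. We exclude this by the condition
\begin{equation}\label{e:S}
\lim_{h\downarrow0}\limsup_{k\to\infty}\PP_{\phi^k,i}\{\tau_1\le T,\ \tau_2\le\tau_1+h\}=0\quad\text{for all $i$, $T$ and all convergent }(\phi^k).
\end{equation}

\begin{lm}\label{lm:grid}
If the system is Feller and \eqref{e:S} holds, then $\phi\mapsto\Lambda_{\phi,i}$ is weakly continuous for every $i$.
\end{lm}

\begin{proof}
Let $\phi^k\to\phi$, $T>0$ and $h=T/m\le r$. By the Feller property, the law of $(X_{lh},\alpha(lh))_{0\le l\le m}$ under $\PP_{\phi^k,i}$ converges to its law under $\PP_{\phi,i}$. Let $\theta_h$ be the first of the times $lh$ at which $\alpha\ne i$, and let $\theta_h=T$ if there is none. The triple $(X(\cdot\wedge T),\theta_h,\alpha(\theta_h))$ is a continuous function of the preceding vector, so it converges in law as well.

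Outside the event in \eqref{e:S}, we have $0\le\theta_h-(\tau_1\wedge T)\le h$ and $\alpha(\theta_h)=\alpha(\tau_1\wedge T)$. Letting $k\to\infty$ and then $h\downarrow0$, we find that
$$\big(X(\cdot\wedge T),\ \tau_1\wedge T,\ \alpha(\tau_1\wedge T)\big)$$
converges in law. Stopping the first coordinate at the second is a continuous operation. Hence the conditional law of $L$ given $\xi=T$ converges. Integration against $e^{-T}dT$ finishes the proof.
\end{proof}

For Feller systems, \eqref{e:S} follows from a mild condition on the rates.

\begin{asp}\label{asp:R}
For each $i$ and each compact $K\subset\C$,
$$\lim_{N\to\infty}\ \sup_{\psi\in K}\sum_{j\in J_N\setminus\{i\}}q_{ij}(\psi)=0,\qquad\text{where } J_N=\Big\{j:\sup_Kq_j>N\Big\}.$$
\end{asp}

This holds if $\sup_jq_j$ is bounded on compact sets, because $J_N$ is then eventually empty. In particular, it follows from either Assumption 3.1(ii) or Assumption 3.2(ii) of \cite{NY}. It also holds, with arbitrary growth in $j$, if every $q_j$ is bounded on compact sets and every series $\sum_{j\ne i}q_{ij}$ converges uniformly on compact sets. This covers locally bounded birth--death switching.

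\begin{lm}\label{lm:R}
A Feller system that satisfies Assumption {\rm\ref{asp:R}} satisfies \eqref{e:S}.
\end{lm}

\begin{proof}
Let $\phi^k\to\phi$ and $\eps>0$. As in the previous proof, the Feller property implies that the laws of $X(\cdot\wedge(T+1))$ under $\PP_{\phi^k,i}$ converge, so they are tight. The segments of a compact set of paths form a compact subset of $\C$. Hence there is a compact $K$ with
$$\PP_{\phi^k,i}\{X_t\in K\text{ for all }t\le T+1\}\ge1-\eps\quad\text{for all }k.$$
Let $\delta_N$ be the supremum in Assumption \ref{asp:R}. By \eqref{e:jump}, for all $\psi\in\C$ and $j\notin J_N$,
$$\PP_{\psi,i}\{\tau_1\le T,\ X_{\tau_1}\in K,\ \alpha(\tau_1)\in J_N\}\le T\delta_N,\qquad \PP_{\psi,j}\{\tau_1\le h,\ X_{\tau_1}\in K\}\le Nh.$$
The process restarts at $\tau_1$. Therefore, for $h\le1$, the probability in \eqref{e:S} is at most $\eps+T\delta_N+Nh$. Let $h\downarrow0$, then $N\to\infty$, and then $\eps\downarrow0$.
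\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Under Assumption {\rm\ref{asp:wp}}, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item The system \eqref{e:sys} is path-Feller.
\item Every regime is path-Feller, and $p_{ij}$ is continuous for all $i,j\in\N$.
\item For every $i$ and every sequence $\phi^k\to\phi$, there is a convergent coupling satisfying \eqref{e:conv}.
\item The system is Feller and satisfies \eqref{e:S}.
\end{enumerate}
If Assumption {\rm\ref{asp:R}} also holds, then each of them is equivalent to the Feller property.
\end{thm}

\begin{proof}
Lemma \ref{lm:key} shows that (b) implies (c). By Lemmas \ref{lm:leg} and \ref{lm:grid}, each of (c) and (d) implies the hypothesis of Proposition \ref{prop:glue}, and hence both (a) and (b).

Assume (a). By \eqref{e:jump}, $\alpha$ almost surely does not jump at a given time $t$. So the map $(X,\alpha)\mapsto(X_t,\alpha(t))$ is almost surely continuous, and the system is Feller. The jump times are continuous maps from $D([0,\infty),\N)$ to $[0,\infty]$, so the event in \eqref{e:S} is closed. If $\phi^k\to\phi$, the upper limit in \eqref{e:S} is therefore at most $\PP_{\phi,i}\{\tau_1\le T,\tau_2\le\tau_1+h\}$, which tends to zero with $h$. This proves (d).

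The last assertion follows from Lemma \ref{lm:R}.
\end{proof}

To apply the theorem, we need to know when a single regime is path-Feller. The following lemma is a version of the classical compactness argument of Stroock and Varadhan \cite{SV}. It is proved in the Appendix.

\begin{lm}\label{lm:frozen}
If $b(\cdot,i)$ and $\sigma(\cdot,i)$ are continuous and bounded on bounded sets, then regime $i$ is path-Feller.
\end{lm}

\begin{cor}\label{cor:cont}
Let Assumption {\rm\ref{asp:wp}} hold. The system is path-Feller, and hence Feller, in each of the following cases.
\begin{enumerate}[{\rm(i)}]
\item For each $i$, the functions $b(\cdot,i)$ and $\sigma(\cdot,i)$ are continuous and bounded on bounded sets, and $q_i$ and all $q_{ij}$ are continuous.
\item For each $i$, regime $i$ is path-Feller and $q_i$ is bounded on compact sets. Moreover, for each $\phi$, $\Q_{\phi,i}$-a.s., the functions $q_i$ and $q_{ij}$ are continuous at $Y_t$ for almost every $t<\zeta$.
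\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lm:frozen}, (i) is a special case of (ii). For (ii), take a coupling with $Y^k\to Y$ a.s. For $T<\zeta$, the segments $Y^k_t$, with $t\le T$ and $k$ large, lie in a compact set that depends on $\omega$. Dominated convergence in $t$ gives \eqref{e:conv}, so Theorem \ref{thm:main}(c) holds.
\end{proof}

\begin{rem}
Part (i) contains \cite[Theorems 4.8 and 5.1]{NY} and the Feller assertion of \cite[Theorem 3.2]{XZZ}. It shows that the Lipschitz conditions, Lyapunov functions and rate bounds in those results matter only for the existence of a unique global solution. In this comparison, we read the continuity hypothesis of \cite{NY} as including $q_{ii}=-q_i$, which Example \ref{exm:sharp} shows to be needed. We also read its Assumption 3.2 as including $\sup_i(|b(0,i)|+|\sigma(0,i)|)<\infty$, which the moment bound in its nonexplosion proof uses.
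\end{rem}

\begin{exm}[cont.\ of Examples \ref{exm:pop} and \ref{exm:thr}]\label{exm:cont}
The population model is path-Feller by Corollary \ref{cor:cont}(i). We claim that the system of Example \ref{exm:thr} is Feller if and only if
$$g\text{ is continuous}\qquad\text{or}\qquad 0\in\operatorname{supp}\mu.$$
Continuous $g$ is covered by Corollary \ref{cor:cont}. Suppose $0\in\operatorname{supp}\mu$. Only regime 1 needs checking, and we drive all its solutions by the same $W$. Then
$$\int Y^k_t\,d\mu=m_k(t)+G_t,\qquad G_t=\sigma(1)\int W((t+s)^+)\mu(ds),$$
where the $m_k(t)$ are deterministic and converge to the corresponding number $m(t)$ for $Y$. For $t>0$, the Gaussian variable $G_t$ has positive variance. Translations are continuous in $L^1_{\rm loc}(\R)$, so $\E|g(m_k(t)+G_t)-g(m(t)+G_t)|\to0$. Integration in $t$ gives \eqref{e:conv}.

Conversely, suppose that the system is Feller and $\operatorname{supp}\mu\subset[-r,-\delta]$ with $\delta>0$. The rates are bounded, so Theorem \ref{thm:main}(c) holds. For constant initial segments $x_k\to x$, it gives $\delta g(x_k)=A^k_{12}(\delta)\to\delta g(x)$. Thus $g$ is continuous.
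\end{exm}

Condition (b) examines one regime at a time, using only its coefficients and its row of rates. One might hope that (b), or some other condition of this kind, characterizes the Feller property without Assumption \ref{asp:R}. This is impossible.

\begin{exm}\label{exm:sharp}
Let $n=1$ and $b=\sigma=0$. For $j\ge2$, choose a continuous $g_j:\R\to[0,1]$ supported in $I_j=\big((j+\frac12)^{-1},(j-\frac12)^{-1}\big)$ with $g_j(1/j)=1$. Let the only nonzero rates be
$$q_{1j}(\phi)=g_j(\phi(0)),\qquad q_{j1}(\phi)=c_j\ge0.$$
Since $q_1\le1$, Assumption \ref{asp:wp} holds. The function $p_{11}=1/(1+q_1)$ is discontinuous where $\phi(0)=0$, so the system is never path-Feller.

Here $X$ is deterministic and $\alpha$ is a Markov chain with parameter $x=\phi(0)$. The Feller property means that its transition probabilities are continuous in $x$, which is clear for $x\ne0$. The probability $\PP_{\phi,1}\{\alpha(t)\ne1\}$ vanishes for $x\notin\bigcup_jI_j$, and for $x\in I_j$ it equals
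$$g_j(x)\int_0^te^{-(g_j(x)+c_j)s}ds.$$
For $t>0$, this tends to zero as $x\to0$ if and only if $c_j\to\infty$. From a fixed state $j\ge2$, the chain waits for a time whose law does not depend on $x$ and then starts from state 1. Hence \emph{the system is Feller if and only if $c_j\to\infty$}.

The choice $c_j=j$ shows that \eqref{e:S} and Assumption \ref{asp:R} cannot be deleted from Theorem \ref{thm:main}. The choice $c_j\equiv0$ gives a system that is not Feller, although its off-diagonal rates are continuous and $\sup_iq_i\le1$. Any finitely many of its regimes also occur, with the same coefficients and rates, in a Feller system: change the remaining $c_j$ to $j$. So no family of conditions, each involving finitely many regimes, characterizes the Feller property under Assumption \ref{asp:wp} alone.
\end{exm}

\section{Strong Feller Property}\label{sec:str}
A kernel is \emph{strong Feller} if it maps bounded Borel functions to continuous ones. For $t\le r$ we have $X_t(-r)=\phi(t-r)$, so $P_t$ is never strong Feller. We treat the remaining range $t>r$ for the model of \cite{NY}, in which only the switching has memory.

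\begin{asp}\label{asp:sf}
The coefficients $b(\phi,i)$ and $\sigma(\phi,i)$ depend on $\phi$ only through $\phi(0)$, each $q_i$ is bounded on compact sets, and the equivalent conditions (a)--(d) of Theorem \ref{thm:main} hold.
\end{asp}

The law of $Y$ on $[0,\zeta)$ now depends only on $i$ and $x=\phi(0)$. Identify $x$ with the constant segment and put $T^i_tg(x)=\E^0_{x,i}[g(Y(t));t<\zeta]$. We first extend Lemma \ref{lm:leg} to measurable integrands.

\begin{lm}\label{lm:meas}
Let Assumption {\rm\ref{asp:sf}} hold and take a convergent coupling. Let $H^k(t,j)$ and $H(t,j)$ be uniformly bounded, jointly measurable random functions. Suppose that, almost surely, $H^k(t,j)\to H(t,j)$ for all $t\in(0,\zeta)$ and all $j$. Then
$$\E\sum_j\int_0^{\zeta^k}H^k(t,j)e^{-\bar A^k_i(t)}dA^k_{ij}(t)\longrightarrow\E\sum_j\int_0^{\zeta}H(t,j)e^{-\bar A_i(t)}dA_{ij}(t).$$
\end{lm}

\begin{proof}
We may assume that $0\le H^k,H\le1$ and, by Lemma \ref{lm:key}, that the paths and the integrated rates converge almost surely. Fix $T<\zeta$. For large $k$, the functions $t\mapsto\nu_{ij}(Y^k_t)$ are uniformly bounded on $[0,T]$, since the segments lie in a compact set. Their primitives converge, so they converge weak$^*$ in $L^\infty[0,T]$. Also $H^k(\cdot,j)e^{-\bar A^k_i}\to H(\cdot,j)e^{-\bar A_i}$ in $L^1[0,T]$. Hence the integrals over $[0,T]$ converge. Apply Fatou's lemma to $H^k$ and $1-H^k$, as in Lemma \ref{lm:leg}.
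\end{proof}

\begin{thm}\label{thm:sf}
Under Assumptions {\rm\ref{asp:wp}} and {\rm\ref{asp:sf}}, the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $T^i_t$ is strong Feller for all $i$ and all $t>0$.
\item For all $0<\eps\le T$ and every bounded Borel functional $\Phi$ of $(X(t),\alpha(t))_{\eps\le t\le T}$, the function $(\phi,i)\mapsto\E_{\phi,i}\Phi$ is continuous.
\item $P_t$ is strong Feller for all $t>r$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the legs $L_l$ and cutting times $S_l$ of $(X,\alpha)$ from Proposition \ref{prop:glue}. Let $L^+$ denote the leg $L$ with its path restricted to $[0,\infty)$. We claim that, for every $i$, every $m$ and every bounded Borel $F$,
\begin{equation}\label{e:same}
\E_{\psi^k,i}F(L_1^+,\dots,L_m^+)\to\E_{\psi,i}F(L_1^+,\dots,L_m^+)\quad\text{if }\psi^k\to\psi\text{ and }\psi^k(0)=\psi(0).
\end{equation}
This is trivial for $m=0$. For the induction step, let $Y^k=\psi^k$ on $[-r,0]$ and $Y^k=Y$ on $[0,\zeta)$. Condition on the first leg. By \eqref{e:leg}, the left side of \eqref{e:same} takes the form in Lemma \ref{lm:meas}, with
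$$H^k(t,j)=\E_{Y^k_t,j}F(\ell,L_1^+,\dots,L_{m-1}^+)\Big|_{\ell=(Y(\cdot\wedge t),t,j)^+}.$$
We have $Y^k_t\to Y_t$ and $Y^k_t(0)=Y_t(0)$. So $H^k$ converges pointwise by the induction hypothesis, and Lemma \ref{lm:meas} proves \eqref{e:same}.

\emph{(i) implies (ii).} The product of two strong Feller Markov kernels on a Polish space is continuous in total variation \cite[Chapter 1, \S5]{Revuz}. Adding an isolated cemetery point, we see that $x\mapsto T^i_\delta(x,\cdot)$ is continuous in total variation for each $\delta>0$.

Let $\phi^k\to\phi$. Choose $\delta_k\downarrow0$ so slowly that the total variation distance between the laws of $Y(\delta_k)$ under $\Q_{\phi^k,i}$ and $\Q_{\phi,i}$ tends to zero. Given $Y$, couple $Y^k(\delta_k)$ maximally with $Y(\delta_k)$ and complete $Y^k$ according to its conditional law. By the Markov property, we may use the same continuation after $\delta_k$ when the two values agree. Since $\Q_{\phi^k,i}\to\Q_{\phi,i}$, we have $\PP\{\zeta^k>\delta_k\}\to1$ and $\max_{0\le t\le\delta_k}|Y^k(t)-\phi(0)|\to0$ in probability. The same holds for $Y$, so this is a convergent coupling. Passing to a subsequence, we may assume that almost surely $Y^k\to Y$, and $Y^k=Y$ on $[\delta_k,\zeta)$ for all large $k$.

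The variable $\Phi_m=\Phi\1_{\{S_m>T\}}$ is a function of $L_1^+,\dots,L_m^+$. It depends on $L_1=(y,t,j)$ only through $t$, $j$ and the restriction of $y$ to $[\eps\wedge t,\infty)$. For fixed $t\in(0,\zeta)$ and large $k$, these restrictions agree for $Y^k(\cdot\wedge t)$ and $Y(\cdot\wedge t)$. Condition again on the first leg. The resulting functions $H^k$ converge pointwise by \eqref{e:same}, and Lemma \ref{lm:meas} gives $\E_{\phi^k,i}\Phi_m\to\E_{\phi,i}\Phi_m$. Finally, $S_m$ converges in law by the proof of Proposition \ref{prop:glue}, so
$$\limsup_k\PP_{\phi^k,i}\{S_m\le T\}\le\PP_{\phi,i}\{S_m\le T\}\to0\quad\text{as }m\to\infty.$$
This proves (ii).

\emph{(ii) implies (iii).} Take $\eps=t-r$ and $T=t$.

\emph{(iii) implies (i).} Let $|g|\le1$ be Borel, $0<h<t$, and $f=T^i_{t-h}g$. Since $X(h)=X_{r+h}(-r)$, the function $x\mapsto\E_{x,i}f(X(h))$ is continuous. It differs from $T^i_tg(x)=T^i_hf(x)$ by at most $2\PP_{x,i}\{\tau_1\le h\}$. The event $\{\tau_1\le h\}$ is closed and the system is path-Feller. Hence
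$$\limsup_{x'\to x}|T^i_tg(x')-T^i_tg(x)|\le4\PP_{x,i}\{\tau_1\le h\},$$
and the right side tends to zero with $h$.
\end{proof}

For instance, every Feller system in Example \ref{exm:thr} is strong Feller exactly for $t>r$.

\begin{rem}
Suppose that the rates also have no memory, that each $q_i$ is locally bounded, that the regimes are path-Feller, and that (i) holds. Then continuity of $p_{ij}$ is automatic. Indeed, the Markov property gives
$$|p_{ij}(x)-T^i_hp_{ij}(x)|\le1-\E^0_{x,i}\big[e^{-\bar A_i(h)};h<\zeta\big],$$
and the right side tends to zero locally uniformly as $h\downarrow0$. Thus (ii) recovers \cite[Theorem 5.3]{NY}. Without memory, the passage from the regimes to the system is known under various hypotheses \cite{Shao,XYZ,Zhang}, and \cite[Theorem 3.2]{Shao} contains a partial converse for state-independent switching. Theorem \ref{thm:sf} gives both directions when the switching has memory.
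\end{rem}

\section{Further Remarks}\label{sec:rem}
Theorem \ref{thm:main} separates continuous dependence on the initial data from global existence. Estimates that are uniform over the regimes may be needed to rule out explosion, but they play no further role in the path-Feller property. Nonexplosion itself cannot be omitted: for $dX(t)=X(t)^2dt$, the probability of surviving until time $t$ is already discontinuous in the initial value.

Theorem \ref{thm:sf} is less general than Theorem \ref{thm:main}. Its proof uses the fact that two solutions in one regime can be kept together once they meet, which fails when $b$ and $\sigma$ have memory. We do not know a characterization of the strong Feller property in that case.

\appendix
\section{Appendix}
Both proofs use an elementary fact about passage times. Let $w:\C\to\R$ be continuous with $w(\psi)\ge\|\psi\|$. For $y\in\W$, set $\rho_a(y)=\inf\{t\in[0,\zeta):w(y_t)>a\}$, with $\inf\emptyset=\infty$. Then $t\wedge\rho_a<\zeta$ for every finite $t$. If $y^k\to y$, uniform convergence on compact subintervals gives
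\begin{equation}\label{e:rho}
\lim_{a'\uparrow a}\rho_{a'}(y)\le\liminf_k\rho_a(y^k)\le\limsup_k\rho_a(y^k)\le\rho_a(y).
\end{equation}
So each $\rho_a$ is upper semicontinuous. Since $a\mapsto\rho_a(y)$ is monotone, $\rho_a$ is continuous at a given $y$ for all but countably many $a$.

\begin{proof}[Proof of Lemma \ref{lm:key}]
Fix $i$ and write $A_j$, $\bar A$, $p_j$, $\E^0_\psi$ for $A_{ij}$, $\bar A_i$, $p_{ij}$, $\E^0_{\psi,i}$. Put $v=p_{ii}$, which is continuous with values in $(0,1]$. Define $\rho_a$ using $w(\psi)=\|\psi\|+1/v(\psi)$. For $t<\zeta$, let
$$C_j(t)=\int_0^tp_j(Y_s)d\bar A(s)-A_j(t),\qquad B(t)=\int_0^tv(Y_s)d\bar A(s)=C_i(t)+t.$$
We approximate $C_j(T)$ by continuous functionals of the path, and then solve for $\bar A$ and $A_j$.

\emph{Step 1: moment identities.} By the Markov property,
$$N_j(t)=\int_0^{t\wedge\zeta}e^{-\bar A}dA_j+\1_{\{t<\zeta\}}e^{-\bar A(t)}p_j(Y_t)$$
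is the conditional expectation of $\int_0^\zeta e^{-\bar A}dA_j$ given the path up to time $t$. It is thus a bounded martingale. It is continuous because $p_j$ is continuous and $\bar A(\zeta-)=\infty$. The product rule gives
$$p_j(Y_t)=p_j(Y_0)+C_j(t)+\int_0^te^{\bar A(s)}dN_j(s),\qquad t<\zeta.$$
On $[0,\rho_a)$ we have $|dC_j|\le d\bar A\le a\,dB$. Stop at $t\wedge\rho_a\wedge\bar A^{-1}(m)$, take expectations, and let $m\to\infty$. Monotone convergence for $B$, followed by dominated convergence for $C_j$, yields
\begin{equation}\label{e:mean}
\begin{aligned}
\E^0_\psi B(t\wedge\rho_a)&=\E^0_\psi\big[v(Y_{t\wedge\rho_a})+t\wedge\rho_a\big]-v(\psi)\le1+t,\\
\E^0_\psi C_j(t\wedge\rho_a)&=\E^0_\psi p_j(Y_{t\wedge\rho_a})-p_j(\psi).
\end{aligned}
\end{equation}
Next, $B(u)^2=2\int_0^u[B(u)-B(s)]dB(s)$ and $dB(s)=v(Y_s)(1+q_i(Y_s))ds$. Fubini's theorem and the Markov property at time $s$ give
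\begin{equation}\label{e:energy}
\E^0_\psi B(t\wedge\rho_a)^2\le2\E^0_\psi\int_0^{t\wedge\rho_a}\E^0_{Y_s}\big[B(t\wedge\rho_a)\big]dB(s)\le2(1+t)^2.
\end{equation}

\emph{Step 2: averaging over the level.} Fix $j$ and $R>0$. For $0<h\le1$, put
$$D_h=\int_R^{R+1}C_j(h\wedge\rho_a)da,\qquad g_h(\psi)=\E^0_\psi D_h,\qquad G_h(\psi)=\int_R^{R+1}\E^0_\psi B(h\wedge\rho_a)da.$$
By \eqref{e:rho} and dominated convergence in $a$, the functionals
$$y\mapsto\int_R^{R+1}p_j(y_{h\wedge\rho_a})da,\qquad y\mapsto\int_R^{R+1}\big[v(y_{h\wedge\rho_a})+h\wedge\rho_a\big]da$$
are bounded and continuous on $\W$. Regime $i$ is path-Feller, so \eqref{e:mean} shows that $g_h$ and $G_h$ are continuous. Moreover, $0\le G_h\le2$ and $G_h\downarrow0$ pointwise as $h\downarrow0$. By Dini's theorem, this convergence is uniform on compact sets. Jensen's inequality and the first inequality in \eqref{e:energy} give
\begin{equation}\label{e:D}
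\E^0_\psi D_h^2\le2(R+1)^2\,\E^0_\psi\int_0^{h\wedge\rho_{R+1}}G_h(Y_s)dB(s).
\end{equation}

\emph{Step 3: approximation.} Fix $T>0$ and $h=T/m\le1$. The functional $\Sigma_h(y)=\sum_{l=0}^{m-1}g_h(y_{lh})$ is continuous on $\{\zeta>T\}$. Let
$$\Omega_t=\Big\{y\in\W:\ t<\zeta,\ \max_{0\le s\le t}w(y_s)\le R\Big\},$$
and let $D_h^{(l)}$ be $D_h$ evaluated on the shifted path $Y(lh+\cdot)$. By the Markov property, the variables
$$\1_{\Omega_{lh}}\big(D_h^{(l)}-g_h(Y_{lh})\big),\qquad 0\le l<m,$$
are martingale differences. On $\Omega_T$ we have $D_h^{(l)}=C_j((l+1)h)-C_j(lh)$, so their sum equals $C_j(T)-\Sigma_h(Y)$ there. Put $U_h(y)=\max\{G_h(y_s):0\le s\le T\wedge\rho_{R+1}\}$. Orthogonality and \eqref{e:D}, followed by the Cauchy--Schwarz inequality and \eqref{e:energy}, yield
\begin{equation}\label{e:approx}
\begin{aligned}
\E^0_\psi\big[(C_j(T)-\Sigma_h(Y))^2;\Omega_T\big]
&\le2(R+1)^2\,\E^0_\psi\int_0^{T\wedge\rho_{R+1}}G_h(Y_s)dB(s)\\
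&\le3(R+1)^2(1+T)\big(\E^0_\psi U_h^2\big)^{1/2}.
\end{aligned}
\end{equation}
The functional $U_h$ is bounded, and it is upper semicontinuous by \eqref{e:rho}. By Step 2, it decreases to zero on every path as $h\downarrow0$. Hence, for $\phi^k\to\phi$,
\begin{equation}\label{e:U}
\lim_{h\downarrow0}\limsup_k\E^0_{\phi^k}U_h^2\le\lim_{h\downarrow0}\E^0_\phi U_h^2=0.
\end{equation}

Now take a convergent coupling and let $E_R=\{T<\zeta,\ \max_{0\le s\le T}w(Y_s)<R\}$. Then $\PP(E_R\cap\{Y^k\notin\Omega_T\})\to0$, and $\Sigma_h(Y^k)\to\Sigma_h(Y)$ in probability on $E_R$. Apply \eqref{e:approx} to $Y^k$ and to $Y$, let $k\to\infty$, and then let $h\downarrow0$. By \eqref{e:U}, $C^k_j(T)\to C_j(T)$ in probability on $E_R$. As $R\to\infty$, the events $E_R$ increase to $\{T<\zeta\}$, so the convergence holds on $\{T<\zeta\}$.

\emph{Step 4: recovery of the rates.} Every subsequence has a further subsequence along which, almost surely, $Y^k\to Y$ and $C^k_j(t)\to C_j(t)$ for all $j$ and all rational $t<\zeta$. The functions $B^k(t)=C^k_i(t)+t$ are nondecreasing and $B$ is continuous. Thus $dB^k\to dB$ weakly on $[0,t]$ for every $t<\zeta$. Since $1/v(Y^k_s)\to1/v(Y_s)$ uniformly on $[0,t]$,
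$$\bar A^k(t)=\int_0^t\frac{dB^k(s)}{v(Y^k_s)}\longrightarrow\bar A(t),\qquad t<\zeta.$$
In the same way, for rational $t<\zeta$,
$$A^k_j(t)=\int_0^tp_j(Y^k_s)d\bar A^k(s)-C^k_j(t)\longrightarrow A_j(t).$$
By monotonicity, both convergences are locally uniform on $[0,\zeta)$. This proves \eqref{e:conv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:frozen}]
Let $\phi^k\to\phi$, define $\rho_a$ using $w(\psi)=\|\psi\|$, and take $a>\sup_k\|\phi^k\|$. The coefficients are bounded up to $\rho_a$. By Kolmogorov's criterion, the laws of $Y(\cdot\wedge\rho_a)$ under $\Q_{\phi^k,i}$ are tight. The images of $Y$ and $Y(\cdot\wedge\rho_a)$ under \eqref{e:hat} agree up to $\rho_a$, and afterwards both have norm at most $1/a$. Since $a$ can be arbitrarily large, the laws of $\hat Y$ are tight. The last coordinate of $\hat Y(0)$ is bounded away from zero, so $(\Q_{\phi^k,i})$ is tight on $\W$.

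Let $\Q$ be a limit point. For $f\in C_c^\infty(\R^n)$, the process
$$f(Y(t\wedge\rho_a))-\int_0^{t\wedge\rho_a}\Big[b(Y_s,i)\cdot\nabla f(Y(s))+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(Y_s,i)\nabla^2f(Y(s))\big)\Big]ds$$
is a martingale under each $\Q_{\phi^k,i}$. For fixed $t$, it is a bounded functional of the path, continuous wherever $\rho_a$ is continuous. By \eqref{e:rho} and Fubini's theorem, $\rho_a$ is $\Q$-a.s.\ continuous for almost every $a$. For these $a$, the martingale property passes to the limit. Thus $\Q$ solves the martingale problem of \eqref{e:frozen} up to explosion, with initial segment $\phi$, and so it is the law of a weak solution. Uniqueness in law gives $\Q=\Q_{\phi,i}$.
\end{proof}

\end{document}
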